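\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\nasla}{\slashed{\nabla}}
\newcommand{\lasl}{\slashed{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\begin{document}

\title[A Global Representation Formula]{A Representation Formula for Wave Equations Beyond the Null Injectivity Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kirchhoff--Sobolev formula of Klainerman--Rodnianski and Shao from the regular part of a past null cone to the whole boundary of the causal past, in any smooth globally hyperbolic $(1+3)$-dimensional spacetime. Nothing is assumed about cut or conjugate points. All integrals converge absolutely, and the cut locus contributes one explicit term. We also prove that a formula whose kernel and error are measures exists past conjugate points if and only if each conjugate point is a perfect focus of the entire cone. The same condition decides whether the retarded Green's function is a measure.
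\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $1+3$, and let $\mc V$ be a real vector bundle of finite rank over $M$, with a connection $D'$. We study equations
\[ g^{\mu\nu}D'_{\mu\nu}\Phi+P^\mu D'_\mu\Phi+V'\Phi=\Psi \]
for sections of $\mc V$, where the coefficients $P^\mu$ and $V'$ are smooth endomorphisms. Direct sums of tensor bundles give the coupled systems of \cite{shao}. With $D=D'+\frac12P$ and $V=V'-\frac12D'_\mu P^\mu-\frac14P_\mu P^\mu$, the equation takes the standard form
\begin{equation}\label{eq.wave}
\mc L\Phi=\Box\Phi+V\Phi=\Psi,\qquad \Box=g^{\mu\nu}D_{\mu\nu},
\end{equation}
which we use throughout; see \cite[Sec.~1.5]{bgp}. Our kernels take values in the dual bundle $\mc V^*$, so $D$ need not preserve a bundle metric. Norms are taken with respect to fixed auxiliary positive definite metrics.

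The representation formula of \cite{shao} requires the past null cone to be free of cut and conjugate points. Our purpose is to remove this hypothesis, and to determine exactly how far a formula of this type can be continued.

\subsection{Prior Results}

In Minkowski space, Kirchhoff's formula gives $\Phi(p)$ as an integral over the past light cone of $p$. Its variable-coefficient versions go back to Sobolev and to Choquet-Bruhat \cite{cb}. Klainerman and Rodnianski \cite{kr} gave a covariant version for tensor equations. It is supported on the null cone, and it has error terms involving the restriction of $\Phi$ to the cone. Shao \cite{shao} added first-order terms and initial data, and gave a derivation that stays on the cone. We refer to his formula as {\bf S}. Wang \cite{wang} obtained a $(1+2)$-dimensional formula by descent.

These formulas are stated within an injectivity radius, and the Hadamard parametrix \cite{fried} requires geodesic convexity. In \cite[Sec.~3.4]{shao} it is observed that {\bf S} can be lifted past points where generators merely cross. One then leaves $\partial J^-(p)$, the hypersurface on which energy fluxes are controlled. For conjugate points, where the kernel blows up, no extension is found there.

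Global parametrices do exist as oscillatory integrals \cite{dh,clv}, but they are not integrals over the cone. They acquire a Maslov phase at conjugate points. In physical space, a conjugate point of multiplicity one turns the singularity $\delta(\sigma)$ of the Green's function into a principal value of $1/\sigma$, where $\sigma$ is the world function. See Harte and Drivas \cite{hd}, who build on an argument of Ori, and Casals and Nolan \cite{cn}. This known phenomenon is the source of the obstruction proved below.

\subsection{The Global Formula}

We follow each generator up to its cut point. The difficulty is that the cut point may be conjugate, or nearly so, with arbitrary degeneracy. At distance $\tau$ from a conjugate point, the naive bound for the principal error integrand is $\tau^{-3/2}$, which is not integrable. The boundary term at the cut locus is singular as well.

Both problems are resolved by the achronality of $\partial J^-(p)$, which makes a generating function of the cone nonnegative.
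\begin{itemize}
\item Its third derivatives are then bounded by the square root of its Hessian, as in Glaeser's inequality \cite{gl}. This makes the error integrable along every generator, with a uniform bound.
\item The derivative of the cut time obeys the same square root bound. This controls the boundary term.
\end{itemize}
Lipschitz continuity of the Riemannian cut time is due to Itoh and Tanaka \cite{it} and Li and Nirenberg \cite{ln}; see also \cite{cr}. Lorentzian versions, including results in null directions, were recently obtained by Metsch \cite{metsch}. We need the finer square root bound, and we prove it directly. The argument is modelled on the two-point function used for the inscribed radius by Andrews \cite{andrews} and Brendle \cite{brendle}.

\subsection{The Main Results}

We first give abridged statements. The precise versions are Theorems \ref{thm.main} and \ref{thm.sharp}. Let $p\in M$, let $\Sigma$ be a level set of a Cauchy temporal function lying in the past of $p$, and let $0\neq J\in\mc V_p^*$.

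\begin{theorem}\label{thm.pre1}
Let $A$ be the kernel of {\bf S}. Without any assumption on the null cone,
\begin{align*}
4\pi\pr{J,\Phi(p)}&=-\int_{\partial J^-(p)\cap I^+(\Sigma)}\pr{A,\Psi}+(\text{error terms})\\
&\qquad+(\text{initial data})+(\text{cut locus term}).
\end{align*}
All integrals converge absolutely. The error terms and the cut locus term depend only on the restriction of $\Phi$ to $\partial J^-(p)$.
\end{theorem}

The cut locus term contains a first derivative of $\Phi$. One would most like a global formula whose error contains no derivative of $\Phi$, as in the second form of {\bf S}. This is false in general, and we find exactly when it is true.

\begin{theorem}\label{thm.pre2}
A formula on $I^+(\Sigma)$ whose kernel and error are measures exists if and only if, at each conjugate point in $I^+(\Sigma)$, all generators of the cone meet. The kernel can be supported on $\partial J^-(p)$ if and only if no generator has a cut point in $I^+(\Sigma)$.
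\end{theorem}

Our constants depend on the smooth metric. We do not claim bounds in terms of the curvature flux alone, such as those needed in \cite{kr2}.

\section{Geometry of Null Cones}

\subsection{Null Generators and Foliations}

Fix $p\in M$ and a smooth Cauchy temporal function $t:M\to\R$ \cite{bs}, normalized so that $t(p)=0$ and $\mf t=-\grad t|_p$ is a unit vector. For $\omega$ in the unit sphere $\Sph^2$ of $\mf t^\perp$, the \emph{generator} $\gamma_\omega(s)$ is the past null geodesic from $p$ with $\gamma_\omega'(0)=-\mf t+\omega$. Its tangent is denoted by $L$, and $N^-(p)$ is the union of the generators. Distinct generators are never tangent to each other, by causality.

Fix $v_0>0$. A \emph{foliation} is a smooth reparametrization
\[ X(v,\omega)=\gamma_\omega(s(v,\omega)),\qquad s(0,\omega)=0,\qquad \vartheta=\partial_vs>0,\qquad \vartheta(0,\omega)=1, \]
together with a smooth null vector field $\ul L$ along $X$, such that $g(L,\ul L)=-2$ and $\ul L$ is orthogonal to the range of
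\[ \Y=d_\omega X. \]
We require these to be defined for $0\le v\le v_0$ and slightly beyond $v_0$. The \emph{time foliation} $v=-t$ has these properties for every $v_0$: take $\ul L$ in the span of $L$ and $\grad t$. If there are no conjugate points, every smooth reparametrization as above determines such an $\ul L$.

The \emph{horizontal bundle} $\mc H=\{L,\ul L\}^\perp$ is a smooth Euclidean bundle of rank two over $[0,v_0]\times\Sph^2$, and $\Y$ maps $T_\omega\Sph^2$ to $\mc H$. Modulo $L$, the map $\Y$ is the solution of the Jacobi equation that vanishes at $s=0$ and has derivative $I$ there. Thus a point with $v>0$ is conjugate exactly when $\det\Y=0$, and its multiplicity is $\dim\ker\Y$. We call it \emph{simple} if the multiplicity is one. Conjugate points are isolated on each generator.

Orient $\mc H$ so that $\det\Y>0$ for small $v>0$, and put
\[ w=|\det\Y|^{1/2}. \]
Near the vertex, $\Y/v$ and $w/v$ are smooth, and they equal $I$ and $1$ at $v=0$.

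\subsection{Ricci Coefficients}

Where $w>0$, the level sets of $v$ are immersed spacelike surfaces with area form $w^2d\omega$. We write $\nasla$ and $\lasl$ for their covariant derivative and Laplacian, coupled to $D$. In particular, $\nasla\phi=\Y^{-T}d_\omega\phi$ for a function $\phi$. As in \cite{shao}, for horizontal $Y,Y'$ we set
\begin{gather*}
\chi(Y,Y')=g(D_YL,Y'),\qquad \ul\chi(Y,Y')=g(D_Y\ul L,Y'),\\
\zeta(Y)=\tfrac12g(D_YL,\ul L),\qquad \ul\eta=\tfrac12D_L\ul L.
\end{gather*}
The field $\ul\eta$ is smooth on $[0,v_0]\times\Sph^2$. So is $\nasla\Phi=D\Phi|_{\mc H}$, if $\Phi$ is a section over $M$. The coefficients $\chi,\ul\chi,\zeta$ are products of a smooth tensor with $\Y^{-1}$, and so is $\nasla$ of any smooth section over $[0,v_0]\times\Sph^2$.

The relation $D_v\partial_\omega X=D_\omega(\vartheta L)$ gives
\begin{equation}\label{eq.struct}
\partial_vw=\tfrac12\vartheta(\tr\chi)w,\qquad \nasla\log\vartheta=\zeta+\ul\eta.
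\end{equation}
Expanding $\Box$ in a null frame, as in \cite[Sec.~4.2]{shao}, gives
\begin{equation}\label{eq.box}
\Box\Phi=\lasl\Phi-D_L(D_{\ul L}\Phi)-\tfrac12(\tr\chi)D_{\ul L}\Phi-\tfrac12(\tr\ul\chi)D_L\Phi+2\ul\eta^a\nasla_a\Phi+\tfrac12\mc R\Phi,
\end{equation}
where $\mc R$ is the curvature of $D$ evaluated on $(L,\ul L)$. This computation uses no bundle metric.

\subsection{The Cut Locus}

Define the truncated cut time
\[ c(\omega)=\sup\{v\le v_0: X(v,\omega)\notin I^-(p)\}. \]
We use the following standard facts on globally hyperbolic spacetimes \cite[Chs.~9--10]{bee}.
\begin{itemize}
\item The function $c$ is positive and lower semicontinuous. Since $I^-(p)$ is open, $c$ is therefore continuous, and $X(c(\omega),\omega)\notin I^-(p)$.
\item The set $\mc N=\{(v,\omega):0<v<c(\omega)\}$ contains no conjugate points, and $X$ embeds it in $\partial J^-(p)$. For the time foliation, $X(\overline{\mc N})$ is all of $\partial J^-(p)\cap\{t\ge-v_0\}$.
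\item If $c(\omega)<v_0$, then the \emph{cut point} $X(c(\omega),\omega)$ is conjugate to $p$ along $\gamma_\omega$, or lies on a second generator.
\end{itemize}
Integrals over $\mc N$ are taken with respect to $\vartheta w^2\,dv\,d\omega$, the measure used in \cite{kr,shao}.

\section{The Main Theorem Statements}

Given $J\in\mc V_p^*$, let $B$ be its parallel transport along the generators. Define
\[ A=\frac Bw,\qquad m=1+\tfrac12w\tr\ul\chi. \]
By \eqref{eq.struct}, $D_LA=-\frac12(\tr\chi)A$, and $vA\to J$ at the vertex. In terms of $D'$ and $P$, this is the transport system of {\bf S}. Since $\ul L(0,\omega)=-\mf t-\omega$, the function $m$ is smooth near $v=0$ and vanishes there. It vanishes identically on the standard foliation of a Minkowski light cone.

\subsection{The Representation Formula}

\begin{theorem}\label{thm.main}
Let $p\in M$, $J\in\mc V_p^*$ and $v_0>0$, and fix a foliation, for instance the time foliation. Then $c$ is Lipschitz, and
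\begin{equation}\label{eq.L1}
\sup_{\omega\in\Sph^2}\int_0^{c(\omega)}\big(|\nasla w|+w|\Y^{-1}|\big)\,dv<\infty.
\end{equation}
For almost every $\omega$ with $c(\omega)<v_0$, define a vector at the cut point by
\[ Z=w\,(\ul L+\vartheta\nasla c)\quad\text{if the cut point is not conjugate},\qquad Z=0\quad\text{if it is}. \]
Then $Z$ is essentially bounded, and every smooth solution of \eqref{eq.wave} satisfies
\begin{equation}\label{eq.main}
4\pi\pr{J,\Phi(p)}=\mf F+\mf E^1+\mf E^2+\mf I+\mf C,
\end{equation}
where the following integrals all converge absolutely.
\begin{itemize}
\item The fundamental solution term is $\mf F=-\int_{\mc N}\pr{A,\Psi}$.
\item The error terms are
\begin{align*}
\mf E^1&=-\int_{\mc N}\pr{\nasla^aA+(\zeta^a-\ul\eta^a)A,\ \nasla_a\Phi},\\
\mf E^2&=\int_{\mc N}\pr{A,(V+\tfrac12\mc R)\Phi}-\int_{\mc N}\frac mw\pr{A,D_L\Phi}.
\end{align*}
\item The initial data term and the cut locus term are
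\[ \mf I=\int_{\{c=v_0\}}\pr{B,\Phi-wD_{\ul L}\Phi}\big|_{v=v_0}d\omega,\qquad
\mf C=\int_{\{c<v_0\}}\pr{B,\Phi-D_Z\Phi}\big|_{v=c(\omega)}d\omega. \]
\end{itemize}
The derivative $D_L\Phi$ can be removed from $\mf E^2$. With $\phi=\pr{B,\Phi}$,
\begin{equation}\label{eq.alt}
-\int_{\mc N}\frac mw\pr{A,D_L\Phi}=\int_{\Sph^2}\int_0^{c(\omega)}\partial_vm\,\big[\phi(v,\omega)-\phi(c(\omega),\omega)\big]\,dv\,d\omega,
\end{equation}
and the right side converges absolutely.

Finally, for almost every $\omega$ with a nonconjugate cut point, the following holds. If $L^*$ is tangent to a second generator through that point and $g(L,L^*)=-2$, then $2\vartheta\nasla c$ is the horizontal part of $L^*$.
\end{theorem}

\subsection{Comparison with {\bf S}}

Suppose that $c\equiv v_0$ and $w>0$ at $v=v_0$, so that the cone is regular and $\mf C=0$. Integrate by parts, using \eqref{eq.struct}, in the term of $\mf E^1$ containing $\zeta-\ul\eta$. Do the same in the last term of $\mf E^2$. This produces the coefficient
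\[ \tfrac12L(\tr\ul\chi)+\tfrac14\tr\chi\tr\ul\chi+\nasla^a(\zeta_a-\ul\eta_a)+|\zeta|^2-|\ul\eta|^2 \]
in front of $\pr{A,\Phi}$. By the transport equation for $\tr\ul\chi$ in \cite[Sec.~2]{shao}, this is the mass aspect function. In $\mf I$, the undifferentiated $\Phi$ acquires the factor $1-m=-\frac12w\tr\ul\chi$. We thus recover {\bf S}, with its terms involving $P$ absorbed into $D$ and $V$.

Like {\bf S}, the error terms see only the restriction of $\Phi$ to the cone. So does $\mf C$. Indeed, at a nonconjugate cut point, $Z-wL^*$ is orthogonal to $L$, hence tangent to the sheet of $\partial J^-(p)$ containing $\gamma_\omega$. The vector $L^*$ is tangent to another generator of $\partial J^-(p)$.

\begin{remark}
The conjugate cut points may have positive measure in $\omega$. On $\R\times\Sph^3$, take $\mc L=\Box-1$ and $v_0>\pi$. Then $w=|\sin v|$ and $c\equiv\pi$, and $m=1-\cos v$ on $\mc N$. All generators end at one point $q$, and \eqref{eq.main} reduces to the familiar identity $4\pi\Phi(p)=\mf F-4\pi\Phi(q)$.
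\end{remark}

\subsection{Continuation Beyond Conjugate Points}

We now use the time foliation, and we put $\Omega=\{t>-v_0\}$. A \emph{Kirchhoff--Sobolev pair} for $J$ consists of $\mc V^*$-valued Radon measures $K,\mc E$ on $\Omega$, supported in $J^-(p)$, such that $\mc E$ has no atoms and
\begin{equation}\label{eq.pair}
4\pi\pr{J,\Phi(p)}=-\int\pr{K,\mc L\Phi}+\int\pr{\mc E,\Phi},\qquad\Phi\in C_c^\infty(\Omega;\mc V).
\end{equation}
The condition on atoms excludes the trivial choice $\mc E=4\pi J\delta_p$. The second form of {\bf S}, in which both horizontal derivatives fall on $A$, is an identity of this type. We do not require $K$ to be related to $A$, or to be supported on the cone.

\begin{theorem}\label{thm.sharp}
For $J\neq0$, the following are equivalent.
\begin{enumerate}
\item There is a Kirchhoff--Sobolev pair.
\item For each $v<v_0$ there is a constant $C$ such that $|\pr{J,\Phi(p)}|\le C\sup_M|\mc L\Phi|$ for all smooth $\Phi$ supported in $\{t\ge-v\}$.
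\item No generator has a simple conjugate point in $\Omega$.
\item The conjugate points with $v<v_0$ form finitely many spheres $\{v_k\}\times\Sph^2$, possibly none, and $X$ maps each of them to a single point $q_k$.
\end{enumerate}
If these hold, then $\det\Y$ has a smooth square root for $0\le v<v_0$, positive for small $v>0$. With this root as $w$, formula \eqref{eq.main} holds on the whole cone $(0,v')\times\Sph^2$ for every $v'<v_0$. Here $c$ and $v_0$ are replaced by $v'$, and there is no cut locus term. Moreover:
\begin{enumerate}
\item[(a)] A pair with $\supp K\subset N^-(p)$ exists if and only if (4) holds and, for each $k$, the limit
\[ \lim_{v\to v_k}\big(s(v,\omega)-s(v_k,\omega)\big)A(v,\omega)\in\mc V_{q_k}^* \]
is independent of $\omega$. Here $A=B/w$, with the smooth root $w$.
\item[(b)] A pair with $\supp K\subset\partial J^-(p)$ exists if and only if $c\equiv v_0$.
\end{enumerate}
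\end{theorem}

Condition (2) says that the retarded Green's function, paired with $J$ at $p$, is a Radon measure on $\Omega$. By (b), as soon as there is a cut point, no formula on $\partial J^-(p)$ has an error of order zero in the sense of \eqref{eq.pair}. By (3), one simple conjugate point rules out such a formula with any support.

\section{Proof of the Representation Formula}

\subsection{A Divergence Identity}

Let $\mf e$ be the sum of the integrands of $\mf E^1$ and $\mf E^2$, signs included. Define a vector field on $\Sph^2$, depending on $v$, by
\[ U=\vartheta w\,\Y^{-1}\pr{B,\nasla\Phi}. \]
The next lemma rearranges the computation of \cite[Sec.~4]{shao}.

\begin{lemma}\label{lem.div}
Wherever $w\ne0$,
\begin{equation}\label{eq.div}
\vartheta w^2\pr{A,\mc L\Phi}=\partial_v\pr{B,\Phi-wD_{\ul L}\Phi}+\dive_{\Sph^2}U+\vartheta w^2\mf e.
\end{equation}
The identity also holds if $w$ is replaced by $-w$ in all the definitions.
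\end{lemma}

\begin{proof}
Pair \eqref{eq.box} with $\vartheta w^2A=\vartheta wB$, and recall that $\partial_v=\vartheta L$ and $D_LB=0$. By \eqref{eq.struct}, the two terms containing $D_{\ul L}\Phi$ give $-\partial_v(w\pr{B,D_{\ul L}\Phi})$. The term containing $\tr\ul\chi$ gives $(1-m)\partial_v\pr{B,\Phi}$. Finally,
\[ \vartheta w^2\pr{A,\lasl\Phi}=\dive_{\Sph^2}U-\vartheta w^2\pr{\nasla^aA+(\zeta^a+\ul\eta^a)A,\nasla_a\Phi}. \]
Adding the remaining terms gives \eqref{eq.div}. The sign of $w$ played no role.
\end{proof}

\subsection{A Generating Function}

Fix $(v_*,\omega_*)$ with $0<v_*\le v_0$. Let $\mc U$ be a convex neighborhood of $X(v_*,\omega_*)$, with world function $\sigma(x,z)=\frac12g(\exp_x^{-1}z,\exp_x^{-1}z)$. Choose $v_1<v_*$ so that $(v_1,\omega_*)$ is not conjugate and $X([v_1,v_*]\times\{\omega_*\})\subset\mc U$. We work in a chart of $\Sph^2$ about $\omega_*$, and subscripts denote partial derivatives in that chart. Set
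\begin{gather*}
F(x,\omega)=\sigma(x,X(v_1,\omega)),\qquad \rho(v,\omega)=s(v,\omega)-s(v_1,\omega),\\
Q(v,\omega)=\rho^{-1}F_{\omega\omega}(X(v,\omega),\omega).
\end{gather*}
Thus $Q$ is a symmetric $2\times2$ matrix.

\begin{lemma}\label{lem.gen}
For $(v,\omega)$ near $(v_*,\omega_*)$, both $F$ and $F_\omega$ vanish at $(X(v,\omega),\omega)$. There is a smooth family of isomorphisms $\beta:\mc H\to T_\omega^*\Sph^2$ with
\begin{equation}\label{eq.Q}
Q=\beta\Y,\qquad \partial_vQ=-\vartheta\beta\beta^T.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=X(v,\omega)$ and $z=X(v_1,\omega)$. These points are joined by a null geodesic in $\mc U$, so $F=0$. The gradient of $\sigma$ in $z$ is $-\rho L$, which is orthogonal to the range of $\Y(v_1,\omega)$. So $F_\omega=0$.

Let $\Pi=\grad_xF=-\exp_x^{-1}X(v_1,\omega)$. Then $g(\Pi,\Pi)=2F$ identically, and $\Pi=\rho L$ at the point under consideration. Differentiating in a direction $\xi\neq0$ of $\omega$, with $x$ fixed, shows that $\Pi_\xi\perp L$. The differential of $\exp_x^{-1}$ at $z$ is an isomorphism taking $L$ to $L$, and $\Y(v_1,\omega)\xi$ is not a multiple of $L$. Hence $\Pi_\xi$ is not a multiple of $L$, and
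\[ \beta(Y)\xi=-\rho^{-1}g(\Pi_\xi,Y) \]
defines an isomorphism. Differentiating $F_\xi(X(v,\omega),\omega)=0$ in $\omega$ gives $Q=\beta\Y$.

Differentiating $g(\Pi,\Pi)=2F$ twice gives
\[ \rho^2|\beta^T\xi|^2+\rho\,g(\Pi_{\xi\xi},L)=\rho\,Q(\xi,\xi). \]
Since $g(\Pi_{\xi\xi},L)=L(\rho Q(\xi,\xi))$ and $L\rho=1$, we obtain $LQ=-\beta\beta^T$.
\end{proof}

\subsection{Consequences of Achronality}

Now fix $\omega_*$ and take $v_*=c(\omega_*)$. Since $c$ is continuous, Lemma \ref{lem.gen} applies near $(c(\omega),\omega)$ for all $\omega$ close to $\omega_*$. Implicit constants and $\kappa>0$ below are uniform in such $\omega$.

For $x$ near $X(v_*,\omega_*)$ and $\omega$ near $\omega_*$, we have $t(x)<t(X(v_1,\omega))$. Consequently,
\begin{equation}\label{eq.achr}
F(x,\omega)<0\quad\Longrightarrow\quad x\in I^-(p).
\end{equation}
For a given $\omega$, write
\[ q=X(c(\omega),\omega),\qquad Q_c=Q(c(\omega),\omega),\qquad f(\eta)=\frac{F(q,\omega+\eta)}{\rho(c(\omega),\omega)}. \]
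Since $q\notin I^-(p)$, we have $f\ge0$ on a ball $|\eta|\le r_0$ of fixed radius. Also $f(0)=0$, and the Hessian of $f$ at $0$ is $Q_c$. In particular, $Q_c\ge0$. All derivatives of $f$ are uniformly bounded.

\begin{lemma}\label{lem.achr}
The function $c$ is Lipschitz near $\omega_*$. For unit vectors $\xi,\eta$,
\begin{equation}\label{eq.sqrt}
|f_{\xi\xi\xi}(0)|\lesssim Q_c(\xi,\xi)^{1/2},\qquad |dc(\eta)|\lesssim Q_c(\eta,\eta)^{1/2}.
\end{equation}
The second bound holds wherever $c$ is differentiable.
\end{lemma}

\begin{proof}
Taylor's formula and $f(\pm r\xi)\ge0$ give
\[ |f_{\xi\xi\xi}(0)|\lesssim r^{-1}Q_c(\xi,\xi)+r,\qquad 0<r\le r_0. \]
Take $r$ to be a small fixed multiple of $Q_c(\xi,\xi)^{1/2}$, or let $r\to0$ if this vanishes. This proves the first bound.

For the rest, it suffices to find for each $\omega$ a function $b$, defined on a ball of fixed radius about $\omega$ and with uniformly bounded gradient, such that
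\begin{equation}\label{eq.barrier}
c\le b,\qquad b(\omega)=c(\omega),\qquad |db_\omega(\eta)|\lesssim Q_c(\eta,\eta)^{1/2}.
\end{equation}
Indeed, this gives $c(\omega')-c(\omega)\lesssim|\omega'-\omega|$ for all nearby pairs, and $dc=db$ at $\omega$ if $c$ is differentiable there.

If $c(\omega)=v_0$, take $b\equiv v_0$. Otherwise, we construct a function $\Gamma(v,\omega')$ on a neighborhood of $(c(\omega),\omega)$ of fixed size, with uniform $C^2$ bounds, such that:
\begin{itemize}
\item $\partial_v\Gamma\le-\kappa$, and $\Gamma(v,\omega')<0$ implies $X(v,\omega')\in I^-(p)$;
\item at $(c(\omega),\omega)$, we have $\Gamma=0$ and $|\partial_\eta\Gamma|\lesssim Q_c(\eta,\eta)^{1/2}$.
\end{itemize}
The zero set of $\Gamma$ is then the graph of a function $b$ satisfying \eqref{eq.barrier}. In estimating $\partial_\eta\Gamma$, we will use that at $(c(\omega),\omega)$,
\begin{equation}\label{eq.Yeta}
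|\Y\eta|\lesssim|Q_c\eta|\lesssim Q_c(\eta,\eta)^{1/2}.
\end{equation}

For unit $\xi$ and $|r|\le r_0$, let
\[ G_{r,\xi}(v,\omega')=\frac1{\rho(v,\omega')}\int_0^1(1-u)\,F_{\xi\xi}\big(X(v,\omega'),\omega'+ur\xi\big)\,du. \]
This is smooth in all variables. By Lemma \ref{lem.gen}, it equals $F(X(v,\omega'),\omega'+r\xi)/(\rho r^2)$ for $r\ne0$, and $\frac12Q(\xi,\xi)$ for $r=0$. By \eqref{eq.Q}, we have $\partial_vG_{r,\xi}\le-\kappa$ once $r_0$ and the neighborhoods are small. By \eqref{eq.achr} and continuity in $r$, the inequality $G_{r,\xi}<0$ implies $X\in I^-(p)$. If $G_{r,\xi}$ vanishes at $(c(\omega),\omega)$, then at that point
\begin{equation}\label{eq.dG}
\partial_\eta G_{r,\xi}=\int_0^1(1-u)f_{\xi\xi\eta}(ur\xi)\,du+O(|\Y\eta|).
\end{equation}
There are three cases.

\emph{Case 1: $q$ is conjugate.} Choose a unit $\xi\in\ker Q_c$, and take $\Gamma=G_{0,\xi}$. Then $f_{\xi\xi\xi}(0)=0$ by the first bound. For $y\in\R$,
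\[ 0\le\lim_{r\to0}r^{-4}f(r\xi+r^2y\eta)=\tfrac12y^2Q_c(\eta,\eta)+\tfrac12yf_{\xi\xi\eta}(0)+\tfrac1{24}f_{\xi\xi\xi\xi}(0). \]
The discriminant gives $|f_{\xi\xi\eta}(0)|\lesssim Q_c(\eta,\eta)^{1/2}$. Now use \eqref{eq.Yeta} and \eqref{eq.dG}.

\emph{Case 2: $q$ lies on $\gamma_{\omega+r\xi}$, with $0<r<r_0/2$.} Since $t$ is strictly monotone on generators, $q$ lies on the segment of this generator that starts at $X(v_1,\omega+r\xi)$ and stays in $\mc U$, provided $r_0$ and the neighborhoods are small. Thus $f(r\xi)=0$, and we take $\Gamma=G_{r,\xi}$. As $f\ge0$, we also have $df(r\xi)=0$. The integral in \eqref{eq.dG} therefore equals
\[ r^{-2}\big[f_\eta(r\xi)-f_\eta(0)-rf_{\xi\eta}(0)\big]=-r^{-1}Q_c(\xi,\eta). \]
The function $u\mapsto f(u\xi)$ has double zeros at $0$ and $r$, and its fourth derivative is bounded. So it is $O(u^2(u-r)^2)$ on $[0,r]$, and hence $Q_c(\xi,\xi)\lesssim r^2$. The Cauchy--Schwarz inequality for $Q_c$ gives the required bound.

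\emph{Case 3: $q$ lies on a generator $\gamma_{\omega^*}$ with $\omega^*$ outside the ball of radius $r_0/2$ about $\omega$.} Let $L^*$ be its affine tangent at $q$. The configurations in this case lie in a compact set on which $L$ and $L^*$ are not parallel. So $L^*$ is bounded and $g(L,L^*)\le-\kappa$. Let $z\in\mc U$ be the point of $\gamma_{\omega^*}$ at a small fixed affine distance $\delta$ before $q$, and take
\[ \Gamma(v,\omega')=\sigma(X(v,\omega'),z). \]
Near $(c(\omega),\omega)$, the inequality $\Gamma<0$ implies $X\in I^-(z)\subset I^-(p)$. At $(c(\omega),\omega)$ we have $\partial_v\Gamma=\delta\vartheta\,g(L^*,L)$ and $\partial_\eta\Gamma=\delta\,g(L^*,\Y\eta)$. So \eqref{eq.Yeta} applies.
\end{proof}

\subsection{Estimates at the Cut Locus}

Let $0\le\alpha_1\le\alpha_2$ be the eigenvalues of $Q_c$, and put $\tau=c(\omega)-v$. The point $q$ is conjugate exactly when $\alpha_1=0$.

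\begin{lemma}\label{lem.est}
For $\omega$ near $\omega_*$ and $\tau>0$ uniformly small,
\begin{gather}
|\Y^{-1}|\lesssim\tau^{-1},\qquad w|\Y^{-1}|\lesssim\tau^{-1/2},\label{eq.est1}\\
|\nasla w|\lesssim\frac{\alpha_1^{1/2}}{(\alpha_1+\tau)^{3/2}}+\tau^{-1/2},\label{eq.est2}\\
w|\nasla c|\lesssim\Big(\frac{\alpha_1}{\alpha_1+\tau}\Big)^{1/2}+(\alpha_1+\tau)^{1/2}.\label{eq.est3}
\end{gather}
The last bound holds wherever $c$ is differentiable.
\end{lemma}

\begin{proof}
Use an orthonormal eigenbasis of $Q_c$, and let $\lambda_i=\alpha_i+\tau\lesssim1$. By \eqref{eq.Q}, we have $\kappa\tau I\le Q-Q_c\le C\tau I$. Hence $\det Q\simeq\lambda_1\lambda_2$, $Q_{ii}\simeq\lambda_i$ and $|Q_{12}|\lesssim\tau$. The entries of $Q^{-1}$ therefore satisfy
\begin{equation}\label{eq.inv}
|Q^{11}|\lesssim\lambda_1^{-1},\qquad|Q^{12}|+|Q^{22}|\lesssim\lambda_2^{-1}.
\end{equation}
Since $Q=\beta\Y$, the quotient $w^2/\det Q$ is a smooth positive function. Also $\Y^{-1}=Q^{-1}\beta$, and $|\nasla\phi|\simeq|Q^{-1}d_\omega\phi|$ for any function $\phi$. In particular $w\simeq(\lambda_1\lambda_2)^{1/2}$, and \eqref{eq.est1} follows.

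By \eqref{eq.sqrt} and \eqref{eq.inv},
\[ |\nasla c|\lesssim\alpha_1^{1/2}\lambda_1^{-1}+\alpha_2^{1/2}\lambda_2^{-1}. \]
Multiplying by $w$ gives \eqref{eq.est3}.

For \eqref{eq.est2}, differentiate the definition of $Q$ in $\omega$, and use $d_\omega X=\beta^{-1}Q$. This gives
\[ \partial_kQ_{ij}=f_{ijk}(0)+O(\tau)+C_{ij}^lQ_{lk}-(\partial_k\log\rho)Q_{ij}, \]
with bounded coefficients $C_{ij}^l$. Contracting with $Q^{nk}Q^{ij}$, we find
\[ Q^{nk}\partial_k\log w=\tfrac12Q^{nk}Q^{ij}f_{ijk}(0)+O(\lambda_1^{-1}). \]
By \eqref{eq.sqrt}, $|f_{111}(0)|\lesssim\alpha_1^{1/2}$. By polarization, $|f_{ijk}(0)|\lesssim\alpha_2^{1/2}$ for all indices. Unless $i=j=k=1$, one of the factors $Q^{nk}$, $Q^{ij}$ is $O(\lambda_2^{-1})$. Thus
\[ |\nasla\log w|\lesssim\alpha_1^{1/2}\lambda_1^{-2}+\lambda_1^{-1}\lambda_2^{-1/2}. \]
Multiplying by $w$ gives \eqref{eq.est2}.
\end{proof}

\subsection{Completion of the Proof}

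Cover $\Sph^2$ by finitely many of the above neighborhoods. Then $c$ is Lipschitz on $\Sph^2$. For every $\alpha>0$,
\[ \int_0^\infty\alpha^{1/2}(\alpha+\tau)^{-3/2}\,d\tau=2. \]
So Lemma \ref{lem.est} bounds the part of \eqref{eq.L1} near $v=c(\omega)$, uniformly in $\omega$. Near the vertex the integrand is bounded, because $\Y/v$ and $w/v$ are smooth. The remaining region is a compact subset of $\{w>0\}$. This proves \eqref{eq.L1}.

We have $w^2\nasla A=w\nasla B-B\nasla w$. Hence each term of $\vartheta w^2\mf e$ is bounded by a multiple of
\[ \big(1+|\nasla w|+w|\Y^{-1}|\big)\big(|\Phi|+|\nasla\Phi|+|D_L\Phi|\big). \]
So $\mf E^1$ and $\mf E^2$ converge absolutely. The integrand $\vartheta w\pr{B,\Psi}$ of $\mf F$ is bounded.

Integrate \eqref{eq.div} over $\mc N_\epsilon=\{\epsilon<v<c(\omega)-\epsilon\}$. The vector field $\int_\epsilon^{c-\epsilon}U\,dv$ on $\Sph^2$ is Lipschitz, so its divergence has integral zero. Therefore
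\[ \int_{\Sph^2}\int_\epsilon^{c-\epsilon}\dive_{\Sph^2}U\,dv\,d\omega=-\int_{\Sph^2}dc(U)\big|_{v=c-\epsilon}\,d\omega. \]
Since $dc(U)=\vartheta w\pr{B,D_{\nasla c}\Phi}$, we obtain
\begin{align*}
\int_{\Sph^2}\pr{B,\Phi-wD_{\ul L}\Phi}\big|_{v=\epsilon}\,d\omega
&=-\int_{\mc N_\epsilon}\pr{A,\Psi}+\int_{\mc N_\epsilon}\mf e\\
&\qquad+\int_{\Sph^2}\pr{B,\Phi-D_{Z_\epsilon}\Phi}\big|_{v=c-\epsilon}\,d\omega,
\end{align*}
where $Z_\epsilon$ is the value of $w(\ul L+\vartheta\nasla c)$ at $v=c-\epsilon$.

Let $\epsilon\to0$. The left side tends to $4\pi\pr{J,\Phi(p)}$. By \eqref{eq.est3}, the vectors $Z_\epsilon$ are uniformly bounded, and they tend to $0$ when $\alpha_1=0$. When $\alpha_1>0$ they converge by continuity. Thus $Z_\epsilon\to Z$ almost everywhere on $\{c<v_0\}$. On $\{c=v_0\}$ we have $dc=0$ almost everywhere, so $Z_\epsilon\to w\ul L$ there. Dominated convergence now gives \eqref{eq.main}.

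For \eqref{eq.alt}, the left side equals $-\iint m\,\partial_v\phi\,dv\,d\omega$. By \eqref{eq.est1}, near $v=c(\omega)$ we have $|m|\lesssim\tau^{-1/2}$ and
\[ |\partial_vm|\lesssim w|\Y^{-1}|^2\lesssim\tau^{-3/2}. \]
Also $\phi-\phi|_{v=c}=O(\tau)$, and $m$ vanishes at the vertex. Integration by parts in $v$ gives \eqref{eq.alt}, with no boundary terms and with absolute convergence.

Finally, suppose that $c$ is differentiable at $\omega$ and that the cut point is not conjugate. Choose $z$ on a second generator, shortly before the cut point. The function $\omega'\mapsto\sigma(X(c(\omega'),\omega'),z)$ is nonnegative near $\omega$ and vanishes at $\omega$. Its differential therefore vanishes, so
\[ g\big(L^*,\Y\eta+\vartheta\,dc(\eta)L\big)=0\quad\text{for all }\eta. \]
With $g(L,L^*)=-2$, this says that the horizontal part of $L^*$ is $2\vartheta\nasla c$. Theorem \ref{thm.main} is proved. \qed

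\section{Continuation Beyond Conjugate Points}

In this section we prove Theorem \ref{thm.sharp}. We use the time foliation, and we regard $v=-t$ as a function on $M$. We write $\Box_0$ for the wave operator with constant coefficients obtained by freezing the metric at a point.

\subsection{Uniqueness of the Kernel}

\begin{lemma}\label{lem.unique}
Let $(K,\mc E)$ be a Kirchhoff--Sobolev pair, with $J\ne0$. Then $K$ has no atoms. Let $(v_*,\omega_*)$ be nonconjugate, with $0<v_*<v_0$. Let $S=X(I\times O)$ be the embedded image of a small connected product neighborhood of this point. Then $\det\Y>0$ on $I\times O$, and
\[ K|_S=\pm X_*\big(\vartheta wB\,dv\,d\omega\big|_{I\times O}\big). \]
\end{lemma}

\begin{proof}
In a chart and trivialization about $x_0$, test \eqref{eq.pair} with $\epsilon^2\phi((x-x_0)/\epsilon)$, where $\phi$ has compact support. As $\epsilon\to0$, we get $\pr{K(\{x_0\}),\Box_0\phi(0)}=0$. Since $\phi$ is arbitrary, $K$ has no atoms.

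We now use Gaussian beams \cite{ral,sb}. Fix $e\in\mc V_p$, and let $d$ denote the distance to $\gamma_\omega$ in an auxiliary Riemannian metric. In a tube about a compact segment of $\gamma_\omega$, extended slightly through $p$, there are a complex phase $\varphi_\omega$ and a section $u_\omega$ of $\mc V\otimes\mathbb C$ such that
\begin{gather*}
\varphi_\omega=0\ \text{ and }\ \grad\varphi_\omega=L\ \text{ on }\gamma_\omega,\qquad \operatorname{Im}\varphi_\omega\ge\kappa d^2,\qquad u_\omega(p)=e,\\
g(d\varphi_\omega,d\varphi_\omega)=O(d^4),\qquad 2D_{\grad\varphi_\omega}u_\omega+(\Box\varphi_\omega)u_\omega=O(d^2).
\end{gather*}
Their Taylor coefficients solve ordinary differential equations along $\gamma_\omega$. Those for $u_\omega$ are linear, so the bundle causes no change. We may choose them smoothly in $\omega\in O$, and cut $u_\omega$ off in a smaller tube. After decreasing $\kappa$, we have for $\nu\ge1$
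\begin{equation}\label{eq.beam}
|e^{i\nu\varphi_\omega}u_\omega|+|\mc L(e^{i\nu\varphi_\omega}u_\omega)|\lesssim e^{-\kappa\nu d^2}.
\end{equation}

On $L^\perp/L$, the Hessian of $\varphi_\omega$ along $\gamma_\omega$ solves the Riccati equation. It therefore equals $\mathsf Z'\mathsf Z^{-1}$, where $\mathsf Z$ is an invertible complex solution of the Jacobi equation with $\mathsf Z(0)=I$. Primes denote derivatives in $s$, in a parallel orthonormal frame. On $\gamma_\omega$, the transport equation gives $u_\omega=(\det\mathsf Z)^{-1/2}e_\parallel$, where $e_\parallel$ is the parallel transport of $e$.

Take $\varrho\in C_c^\infty(O)$ and a function $\psi(v)$ with $\psi'\in C_c^\infty(I)$, equal to $1$ before $I$ and to $0$ after $I$. Apply \eqref{eq.pair} to
\[ \Phi_\nu=\psi(v)\operatorname{Re}\int_O\varrho(\omega)\,e^{i\nu\varphi_\omega}u_\omega\,d\omega, \]
cut off outside $J^-(p)$. Note that $\Phi_\nu(p)=e\int\varrho$.

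Two distinct generators meet at only finitely many points of a compact set, and $|K|+|\mc E|$ has no atoms. Hence this measure vanishes on all but countably many generators. By dominated convergence,
\[ \int_O\int e^{-\kappa\nu d^2}\,d(|K|+|\mc E|)\,d\omega\to0\qquad(\nu\to\infty), \]
where the inner integral is over $J^-(p)\cap\supp\psi$. By \eqref{eq.beam}, the only term on the right of \eqref{eq.pair} that survives in the limit is $-\int\pr{K,\Theta_\nu}$, where
\[ \Theta_\nu=\psi'(v)\operatorname{Re}\int_O2i\nu\,\varrho(\omega)\,g(dv,d\varphi_\omega)\,e^{i\nu\varphi_\omega}u_\omega\,d\omega. \]
For $v\in I$, the map $\omega\mapsto X(v,\omega)$ is bi-Lipschitz on $O$. Hence $\nu\int_Oe^{-\kappa\nu d^2}d\omega\lesssim1$ on $\supp\psi'$, and the sections $\Theta_\nu$ are uniformly bounded. They tend to zero at every point outside $S$.

At a point $x=X(v,\omega_0)\in S$, we have
\[ \varphi_\omega(x)=\tfrac12W(\omega-\omega_0,\omega-\omega_0)+O(|\omega-\omega_0|^3),\qquad W=\Y^T(\mathsf Z'\mathsf Z^{-1}-\chi)\Y, \]
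and $\operatorname{Im}W>0$. Here $\chi=\Y'\Y^{-1}$ is symmetric. The Wronskian $\Y^T\mathsf Z'-\Y'^T\mathsf Z$ is constant along the generator, and it equals $-I$ at $p$. It follows that $W=-\mathsf Z^{-1}\Y$. Substitute $\omega=\omega_0+\nu^{-1/2}\xi$ and use $Lv=\vartheta^{-1}$. Dominated convergence gives
\[ \Theta_\nu(x)\to4\pi(\operatorname{Re}\theta)\,\vartheta^{-1}\psi'(v)\varrho(\omega_0)\,e_\parallel,\qquad \theta=i(\det\mathsf Z)^{-1/2}\det(-iW)^{-1/2}. \]
The function $\theta$ is continuous on $S$, and
\[ \theta^2=\frac1{\det\mathsf Z\,\det W}=\frac1{\det\Y}. \]

Passing to the limit in \eqref{eq.pair}, we find
\[ \pr{J,e}\int\varrho\,d\omega=-\int_S(\operatorname{Re}\theta)\,\vartheta^{-1}\psi'(v)\varrho(\omega)\pr{K,e_\parallel}. \]
Now $\int\psi'=-1$ and $\pr{B,e_\parallel}=\pr{J,e}$, while $e$, $\varrho$ and $\psi$ are arbitrary. Therefore $(\operatorname{Re}\theta)K|_S=X_*(\vartheta B\,dv\,d\omega)$. Since $B\ne0$, the number $\theta$ cannot be purely imaginary. So $\det\Y>0$ and $\theta=\pm1/w$.
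\end{proof}

\subsection{Perfect Foci}

The next argument is a version of Warner's theorem on conjugate points of higher multiplicity \cite{warner}.

\begin{lemma}\label{lem.foci}
Condition (3) of Theorem \ref{thm.sharp} implies (4). Near $v_k$, we have $\Y=(v-v_k)\Y_k$ with $\Y_k$ smooth and invertible. The map sending $\omega$ to the null direction of $\gamma_\omega$ at $q_k$ is a diffeomorphism of spheres.
\end{lemma}

\begin{proof}
Let $(v_*,\omega_*)$ be conjugate, with $v_*<v_0$. By (3), $\Y$ and $Q$ vanish there. By \eqref{eq.Q}, for $\omega$ near $\omega_*$ the matrix $Q$ passes from positive definite to negative definite as $v$ crosses a short interval about $v_*$. It is singular somewhere in this interval, and by (3) it vanishes there. This happens at the unique zero $v=h(\omega)$ of $\tr Q$, and $h$ is smooth by the implicit function theorem.

Differentiating $(\partial_jX)(h(\omega),\omega)=0$ gives
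\[ D_i\partial_jX+(\partial_ih)D_v\partial_jX=0. \]
The first term is symmetric in $i,j$. By \eqref{eq.Q}, the vectors $D_v\partial_1X$ and $D_v\partial_2X$ form a basis of $\mc H$. Hence $dh=0$.

The set $\{\omega:\Y(v_*,\omega)=0\}$ is thus open as well as closed, so it is all of $\Sph^2$. Hence $X(v_*,\cdot)$ is constant. Only finitely many such $v_*$ occur, since conjugate points on a generator are isolated. Finally, $D_\omega(\vartheta L)=D_v\Y$ is an isomorphism onto $\mc H$. So the direction map is a local diffeomorphism between $2$-spheres, and hence a diffeomorphism.
\end{proof}

Assume (4) for the rest of this subsection and the next. Then (3) holds, so Lemma \ref{lem.foci} applies. It follows that $\det\Y$ has a smooth square root, which changes sign at each $v_k$; we now call this root $w$. The quantities $w\Y^{-1}$ and $\nasla w$ extend smoothly across each $v_k$. So does every term of \eqref{eq.div}. Integrating \eqref{eq.div} over $(0,v')\times\Sph^2$ gives the formula on the whole cone asserted in Theorem \ref{thm.sharp}.

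\subsection{Construction of a Pair}

We call $p$ and the points $q_k$ \emph{vertices}. Let
\[ K_{\rm cone}=X_*(\vartheta wB\,dv\,d\omega). \]
Away from the vertices, the derivatives of $\Phi$ in $\mf e$ can be integrated by parts. By \eqref{eq.div}, $\mc L^*K_{\rm cone}$ is there a measure on the cone with smooth density relative to $dv\,d\omega$.

Take normal coordinates $x=(x^0,\vec x)$ at $q_k$, and trivialize $\mc V$ nearby. By Lemma \ref{lem.foci}, the cone $N^-(p)$ coincides near $q_k$ with the full double light cone
\[ x=s'(-1,\omega'),\qquad s'\in\R,\quad\omega'\in\Sph^2. \]
On each generator, $s'$ is a positive multiple of $s-s(v_k,\omega)$. Since $K_{\rm cone}$ is $A\,ds$ times the area form of the cross-sections,
\[ K_{\rm cone}=a(s',\omega')\,s'\,ds'\,d\omega'. \]
Here $a$ is smooth, and $a_0=a(0,\cdot)$ is the limit in Theorem \ref{thm.sharp}(a).

The leading part of this measure can be completed to a solution of the flat wave equation. Put
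\[ K^0=\frac1{2\pi}\int_{\Sph^2}a_0(\omega')\,\delta'(x^0+\vec x\cdot\omega')\,d\omega',\qquad\text{so that}\quad\Box_0K^0=0. \]
Write $r=|\vec x|$ and $\hat x=\vec x/r$. Let $\bar a(\hat x,z)$ be the mean of $a_0$ over the circle $\omega'\cdot\hat x=z$. This mean is a smooth function of $\hat x$, $z$ and $\sqrt{1-z^2}$ that is even in the last variable. Hence it is smooth on $\Sph^2\times[-1,1]$, and $\bar a(\hat x,\pm1)=a_0(\pm\hat x)$. Integrating over these circles first, we get
\begin{align*}
K^0&=\partial_0\big[r^{-1}\bar a(\hat x,-x^0/r)\,\mathbf 1_{\{|x^0|<r\}}\big]=a_0(\omega')\,s'\,ds'\,d\omega'+T_k,\\
T_k&=-r^{-2}(\partial_z\bar a)(\hat x,-x^0/r)\,\mathbf 1_{\{|x^0|<r\}}\,dx.
\end{align*}
The tail $T_k$ is locally integrable, and it vanishes if $a_0$ is constant. Near $q_k$ it is supported in $J^-(p)$, because each point of its support lies in the causal past of the future half of the double cone.

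Choose cutoffs $\psi_k$ with small support, equal to $1$ near $q_k$, and define
\[ K=K_{\rm cone}+\sum_k\psi_kT_k. \]

\begin{lemma}\label{lem.pair}
The measure $K$ belongs to a Kirchhoff--Sobolev pair $(K,\mc E)$, and condition (2) of Theorem \ref{thm.sharp} holds.
\end{lemma}

\begin{proof}
Each tail is smooth up to the null hypersurface bounding its support. Green's formula on that support has boundary terms containing only $\Phi$ and $D_L\Phi$, and the latter can be integrated by parts along the generators. Thus, away from the vertices, $\mc L^*K$ is a measure $\mc E$. It consists of a smooth density on the cone and a smooth density on the supports of the tails.

Near $q_k$, set $x=\epsilon y$. Multiply $\mc L$ by $\epsilon^2$ and the measure $K$ by $\epsilon^{-2}$. On $1\le|y|\le2$, the cone is independent of $\epsilon$. The rescaled coefficients and densities are smooth in $\epsilon\ge0$, and at $\epsilon=0$ they are those of $\Box_0$ and $K^0$. Since $\Box_0K^0=0$, both densities of the rescaled $\mc E$ are $O(\epsilon)$. In the original coordinates, this reads
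\begin{equation}\label{eq.Ebound}
|\mc E|\lesssim ds'\,d\omega'+|x|^{-3}\,dx.
\end{equation}
The same argument applies at $p$. There the flat model is Kirchhoff's kernel $K^0=Js\,ds\,d\omega$ on $s>0$, which satisfies $\Box_0K^0=-4\pi J\delta_0$. So $\mc E$ extends across the vertices as a Radon measure without atoms.

Let $\psi$ be a cutoff equal to $1$ near the origin. At each vertex, the same rescaling and dominated convergence give
\[ \int\pr{K,\mc L(\psi(x/\epsilon)\Phi)}\to\int\pr{K^0,(\Box_0\psi)\,\Phi|_{x=0}}. \]
This limit is $0$ at $q_k$, and $-4\pi\pr{J,\Phi(p)}$ at $p$. Splitting $\Phi$ with these cutoffs proves \eqref{eq.pair}.

To prove (2), let $\Phi$ be supported in $\{v\le v'\}$, where $v'<v_0$. Let $\|\Phi\|_v$ be its $H^1$ norm on the slice $t=-v$, within a fixed compact neighborhood of $J^-(p)\cap\{t\ge-v'\}$. The energy inequality gives $\|\Phi\|_v\lesssim\sup_M|\mc L\Phi|$.

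Let $\delta(v)$ be the distance from $v$ to the set consisting of $0$ and the $v_k$. Near a vertex, $X(v,\cdot)$ is a sphere of size comparable to $\delta(v)$, with uniformly smooth rescalings. The trace and Sobolev inequalities in three dimensions give, by scaling,
\[ \int_{\Sph^2}|\Phi(X(v,\omega))|\,d\omega\lesssim\delta(v)^{-1/2}\|\Phi\|_v. \]
Away from the vertices, this is the ordinary trace inequality. On the same slice, $|x|^{-3}$ has $L^{6/5}$ norm $O(\delta(v)^{-1/2})$, and $H^1\subset L^6$. Hence \eqref{eq.Ebound} yields
\[ \int|\Phi|\,d|\mc E|\lesssim\int_0^{v'}\delta(v)^{-1/2}\|\Phi\|_v\,dv\lesssim\sup_M|\mc L\Phi|. \]
Since $K$ has finite mass on $\{v\le v'\}$, \eqref{eq.pair} gives (2).
\end{proof}

\subsection{Completion of the Proof}

Suppose that (2) holds. For $\Psi\in C_c^\infty(\Omega;\mc V)$, let $\Phi$ be the retarded solution of $\mc L\Phi=\Psi$ \cite[Ch.~3]{bgp}. The distribution $\Psi\mapsto-4\pi\pr{J,\Phi(p)}$ is supported in $J^-(p)$, and by (2) it is a Radon measure. Taking it as $K$, with $\mc E=0$, gives (1).

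At a simple conjugate point, \eqref{eq.Q} shows that exactly one eigenvalue of $Q$ changes sign. So $\det\Y$ is negative on one side of that point, which Lemma \ref{lem.unique} forbids if a pair exists. Thus (1) implies (3). Lemma \ref{lem.foci} shows that (3) implies (4), and Lemma \ref{lem.pair} shows that (4) implies (2).

We turn to (a). If each $a_0$ is constant, then the tails vanish, and Lemma \ref{lem.pair} gives a pair with $K=K_{\rm cone}$. Conversely, let $(K,\mc E)$ be a pair with $\supp K\subset N^-(p)$. Then (4) holds. By Lemma \ref{lem.unique}, $K=\pm K_{\rm cone}$ near the future half of the punctured double cone at $q_k$, with a single sign. Rescale as in Lemma \ref{lem.pair}. On this half cone, for $1<|y|<2$, the rescaled measures $\mc E=\mc L^*K$ converge as distributions to
\[ \pm\Box_0(a_0\,s'\,ds'\,d\omega')=\pm(\Delta_{\Sph^2}a_0)\,\frac{ds'}{s'}\,d\omega'. \]
Their total variations are at most $|\mc E|(\{\epsilon<|x|<2\epsilon\})$, which tends to zero. So $a_0$ is harmonic on $\Sph^2$, and hence constant.

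Finally, consider (b). If $c\equiv v_0$, there are no conjugate points in $\Omega$, and the kernel $K=K_{\rm cone}$ is supported in $\partial J^-(p)$. If $c(\omega)<v_0$ for some $\omega$, choose a nonconjugate $(v,\omega)$ with $c(\omega)<v<v_0$. The point $X(v,\omega)$ lies in $I^-(p)$, and by Lemma \ref{lem.unique} it belongs to the support of $K$ for every pair. Theorem \ref{thm.sharp} is proved. \qed

\begin{thebibliography}{99}

\bibitem{andrews} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{bgp} C. B\"ar, N. Ginoux, and F. Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem{bee} J. K. Beem, P. E. Ehrlich, and K. L. Easley, \emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{bs} A. N. Bernal and M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

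\bibitem{brendle} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. \textbf{202} (2015), 217--237.

\bibitem{clv} M. Capoferri, M. Levitin, and D. Vassiliev, \emph{Geometric wave propagator on Riemannian manifolds}, Comm. Anal. Geom. \textbf{30} (2022), 1713--1777.

\bibitem{cn} M. Casals and B. Nolan, \emph{Global Hadamard form for the Green function in Schwarzschild space-time}, arXiv:1606.03075.

\bibitem{cr} M. Castelpietra and L. Rifford, \emph{Regularity properties of the distance functions to conjugate and cut loci for viscosity solutions of Hamilton--Jacobi equations and applications in Riemannian geometry}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 695--718.

\bibitem{cb} Y. Choquet-Bruhat, \emph{Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. \textbf{88} (1952), 141--225.

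\bibitem{dh} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{fried} F. G. Friedlander, \emph{The wave equation on a curved space-time}, Cambridge University Press, 1975.

\bibitem{gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{hd} A. I. Harte and T. D. Drivas, \emph{Caustics and wave propagation in curved spacetimes}, Phys. Rev. D \textbf{85} (2012), 124039.

\bibitem{it} J. Itoh and M. Tanaka, \emph{The Lipschitz continuity of the distance function to the cut locus}, Trans. Amer. Math. Soc. \textbf{353} (2001), 21--40.

\bibitem{kr} S. Klainerman and I. Rodnianski, \emph{A Kirchoff--Sobolev parametrix for the wave equation and applications}, J. Hyperbolic Differ. Equ. \textbf{4} (2007), 401--433.

\bibitem{kr2} S. Klainerman and I. Rodnianski, \emph{On the breakdown criterion in general relativity}, J. Amer. Math. Soc. \textbf{23} (2010), 345--382.

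\bibitem{ln} Y. Y. Li and L. Nirenberg, \emph{The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton--Jacobi equations}, Comm. Pure Appl. Math. \textbf{58} (2005), 85--146.

\bibitem{metsch} A. Metsch, \emph{Lipschitz continuity of the cut time for globally hyperbolic spacetimes}, arXiv:2607.14374.

\bibitem{ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in partial differential equations, MAA Stud. Math., vol.~23, 1982, pp.~206--248.

\bibitem{sb} J. Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE \textbf{8} (2015), 1379--1420.

\bibitem{shao} A. Shao, \emph{A generalized representation formula for systems of tensor wave equations}, arXiv:1005.4509.

\bibitem{wang} Q. Wang, \emph{A geometric perspective on the method of descent}, Comm. Math. Phys. \textbf{360} (2018), 827--850.

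\bibitem{warner} F. W. Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.

\end{thebibliography}

\end{document}
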